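\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\rhob}{\boldsymbol{\rho}}
\newcommand{\sigb}{\boldsymbol{\varsigma}}
\newcommand{\etab}{\boldsymbol{\eta}}
\newcommand{\phib}{\boldsymbol{\phi}}
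\newcommand{\varphib}{\boldsymbol{\varphi}}
\newcommand{\psib}{\boldsymbol{\psi}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Equal Mass Micropterons]{Equal Mass Micropterons in Diatomic Fermi-Pasta-Ulam-Tsingou Lattices via the Implicit Function Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a diatomic Fermi-Pasta-Ulam-Tsingou (FPUT) lattice, two masses alternate along a chain of nonlinear springs.
Faver and Hupkes proved that when these masses are nearly equal, the monatomic solitary wave persists as a micropteron, that is, a localized core superposed on a small periodic ripple.
We give a short proof of their theorem, both for near-sonic speeds and, under their hypotheses, for arbitrary supersonic speeds.
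We dilate the entire profile so that the ripple has a fixed period.
The problem then becomes continuously differentiable, and the classical implicit function theorem applies.
The analysis of Jost solutions and their phase shifts is replaced by one injectivity condition, which near the speed of sound follows from the Cauchy-Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The diatomic lattice}
Consider particles on a line, indexed by $j\in\Z$, with mass $m_j=1$ for odd $j$ and $m_j=m$ for even $j$.
Neighbors interact through the spring force $F(r)=r+r^2$.
If $u_j$ is the position of particle $j$ and $r_j:=u_{j+1}-u_j$, the motion obeys
\begin{equation}\label{newton}
m_j\ddot u_j=F(r_j)-F(r_{j-1}).
\end{equation}
For $m=1$ the lattice is monatomic and carries solitary waves \cite{FWa,FP}.
This paper concerns what becomes of such a wave when $m$ moves slightly away from $1$.

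\subsection{Parameter regimes and earlier work}
Traveling waves consisting of a localized core and a periodic ripple have been constructed for \eqref{newton} in three regimes.
Faver and Wright \cite{FW} treated long waves, and Hoffman and Wright \cite{HW} treated $m\approx0$.
These two limits are singular, and their ripples are small beyond all orders.
Faver and Hupkes \cite{FH} treated $m\approx1$.
There the ripple is only known to be $O(|m-1|)$, and the wave is called a \emph{micropteron}, following Boyd \cite{Boyd}.
All three constructions descend from the work of Beale \cite{Beale} and of Amick and Toland \cite{AT}.

Later work includes a numerical study \cite{FHnum}, spatial dynamics constructions for long waves \cite{FHspatial,DS}, and a unified treatment of the periodic waves \cite{FHW}.
Faver \cite{Faver} has recently streamlined Beale's method for a model differential equation.
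For the equal mass theorem itself, we know of no proof other than the one in \cite{FH}.
Our purpose is to give a simpler one.

\subsection{The traveling wave equations}
We use the coordinates of \cite{FH}.
Put $1/m=1+\mu$ and
\[
r_j(t)=\rho_1(j-ct)-(-1)^j\rho_2(j-ct).
\]
Let $(S^df)(x):=f(x+d)$, $A:=S^1+S^{-1}$, and $\delta:=S^1-S^{-1}$.
The equations for the $r_j$ become the following system for $\rhob=(\rho_1,\rho_2)$:
\begin{equation}\label{tw}
c^2\rhob''+\cD_\mu\big(\rhob+\cQ(\rhob,\rhob)\big)=0,
\end{equation}
where
\[
\cD_\mu:=\frac12\begin{bmatrix}(2+\mu)(2-A)&\mu\delta\\-\mu\delta&(2+\mu)(2+A)\end{bmatrix},
\qquad
\cQ(\fb,\gb):=\begin{pmatrix}f_1g_1+f_2g_2\\f_1g_2+f_2g_1\end{pmatrix}.
\]
We always assume $|c|>1$, and we take $\rho_1$ even and $\rho_2$ odd.
The maps $\cQ$, $\cD_\mu$, and $\partial_x^2$ preserve this pair of parities.
Moreover, $\cD_\mu$ and $\partial_x^2$ produce a first component of mean zero, both for localized and for periodic functions.

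At $\mu=0$, the pair $\sigb:=(\varsigma,0)$ solves \eqref{tw} whenever $\varsigma$ solves the monatomic equation
\begin{equation}\label{mono}
c^2\varsigma''+(2-A)(\varsigma+\varsigma^2)=0.
\end{equation}
Friesecke and Pego \cite{FP} constructed an even, exponentially localized solution for $|c|$ slightly larger than $1$.

\subsection{Linearizing at the monatomic wave}
At $\mu=0$, the linearization of \eqref{tw} about $\sigb$ is diagonal, with entries
\begin{align*}
\cH f&:=\cM f+2(2-A)(\varsigma f),&\cM&:=c^2\partial_x^2+2-A,\\
\cL f&:=\cB f+2(2+A)(\varsigma f),&\cB&:=c^2\partial_x^2+2+A.
\end{align*}
The symbol of $\cB$ is the even function
\[
\tB(k):=2+2\cos k-c^2k^2 .
\]
It satisfies $\tB(0)>0>\tB(\pi/2)$ and $\tB'(k)=-2(c^2k+\sin k)<0$ for $k>0$.
So it has exactly one positive zero $\omega$, and $\omega<\pi/2$.
We write
\begin{equation}\label{sbeta}
s(x):=\sin(\omega x),\qquad\beta:=-\tfrac12\tB'(\omega)=c^2\omega+\sin\omega .
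\end{equation}
Since $c^2\omega^2=2+2\cos\omega>2$, we have $\beta>1$.
The resonance $\cB s=0$ is the source of the ripple.

\subsection{Main result for near-sonic speeds}
The following is the theorem of Faver and Hupkes \cite{FH}.

\begin{theorem}\label{main}
There is $c_\star>1$ with the following property.
Let $1<|c|<c_\star$, and let $\varsigma$ be the Friesecke-Pego wave of speed $c$.
Then there are $q,\mu_\star>0$ such that, for $|\mu|\le\mu_\star$, the system \eqref{tw} has a solution
\[
\rhob=\sigb+\etab^\mu+\varphib^\mu
\]
in which $\etab^\mu$ and $\varphib^\mu$ are smooth, $\varphib^\mu$ is periodic, and
\[
\sup_{x\in\R}\Big(e^{q|x|}|\partial_x^r\etab^\mu(x)|+|\partial_x^r\varphib^\mu(x)|\Big)\le C(c,r)|\mu|
\qquad\text{for all integers }r\ge0 .
\]
\end{theorem}

They also obtain this conclusion for any $|c|>1$ that satisfies four hypotheses, and they show that the solution is locally unique.
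We recover both statements; see Theorems \ref{general} and \ref{formal}.
As in \cite{FH}, no lower bound on the ripple is claimed.

\subsection{The simplifications and their antecedents}
We keep Beale's ansatz, in which the amplitude of the ripple is an unknown, and we make two changes.

The first concerns the nonlinear problem.
The ripple's frequency depends on its amplitude, so differentiating in the amplitude produces a factor of $x$, which costs decay.
This is why \cite{FH} runs a contraction argument in two different norms and estimates each term separately.
For the ripple alone, it is standard to fix the period by a dilation.
We apply that dilation to the core as well.
The frequency then enters through the lengths of the shifts, and differentiating a shift costs a derivative instead of decay.
Since the shifts in \eqref{tw} act on undifferentiated terms, there are two derivatives to spare.

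The second concerns the linear problem.
In \cite{FH}, the range of $\cL$ is described through an asymptotically sinusoidal (Jost) solution of the adjoint equation, whose phase shift is then expanded as $|c|\to1$.
We instead let $\cL$ act on sums of an odd localized function and a multiple of $s$.
On this space it has Fredholm index zero, so only injectivity is at issue.
For near-sonic speeds, injectivity follows from the inequality \eqref{key}, which uses only that $\varsigma$ is nonnegative and has small integral.

The individual devices are not new.
Division by the amplitude in Section \ref{sec-per} comes from Crandall and Rabinowitz \cite{CR}, and differentiability of shifts is used for periodic waves in \cite{FH,FHW}.
Adjoining far-field parameters to a Fredholm operator before applying the implicit function theorem is the far-field/core method, as in \cite{LS}.
The Green's functions of Section \ref{sec-lin} are of the kind studied in \cite{MP}, and both their residue jump and the index of $\cL$ have counterparts in \cite{FH}.
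The inequality \eqref{key} is in the spirit of Birman-Schwinger bounds.

Apart from textbook analysis, we quote only the two results on the monatomic lattice in Theorem \ref{quoted}.
The proof in \cite{FH} quotes these too.

\subsection{Notation and function spaces}
Our function spaces are real.
For $q>0$ and integers $r\ge0$, let $H^r_q$ be the space with norm
\[
\norm{f}_{r,q}:=\norm{e^{qx}f}_{H^r(\R)}+\norm{e^{-qx}f}_{H^r(\R)},
\]
which is equivalent to the norm used in \cite{FH}.
Its even and odd subspaces are $E^r_q$ and $O^r_q$, and $E^r_{q,0}$ consists of the elements of $E^r_q$ with integral zero.
The Sobolev spaces $H^r_\per$, $E^r_{\per,0}$, and $O^r_\per$ of $2\pi/\omega$-periodic functions are defined analogously.
We use the following elementary facts.
\begin{itemize}
\item For $r\ge1$, the space $H^r_q$ is an algebra, is stable under multiplication by $W^{r,\infty}$, and consists of functions that are $O(e^{-q|x|})$.
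\item Multiplication is bounded from $H^2_q\times H^2_\per$ to $H^2_q$. (Use the algebra property on each period cell and sum.)
\item If $f\in H^0_q$ and $f''\in H^r_q$, then $\norm{f}_{r+2,q}\le C\norm{f''}_{r,q}$. (Take the Fourier transform of $e^{\pm qx}f$.)
\item Multiplication by a bounded function that vanishes at infinity is compact from $H^2_q$ to $H^0_q$, by Rellich's theorem.
\end{itemize}
Constants $C$ and $C_r$ may depend on $c$, $\varsigma$, and the weights, but not on $\mu$ or on the amplitude $a$.

\subsection{Outline}
\begin{itemize}
\item Section \ref{sec-hyp} states the hypotheses and results for general speeds.
\item Section \ref{sec-per} constructs the ripples.
\item Section \ref{sec-lin} inverts $\cH$ and $\cL$.
\item Section \ref{sec-mic} constructs the micropterons.
\item Section \ref{sec-ver} verifies the hypotheses, first for near-sonic speeds and then under the assumptions of \cite{FH}.
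\end{itemize}

\section{Hypotheses and Results for Arbitrary Wave Speeds}\label{sec-hyp}

Fix $|c|>1$.
We assume that there are $0<q_0<q_\varsigma\le1$ for which the following hold.

\begin{hypothesis}\label{hA}
Equation \eqref{mono} has a solution $\varsigma\in E^2_{q_\varsigma}$.
\end{hypothesis}

\begin{hypothesis}\label{hB}
The operator $\cH$ is injective on $E^2_{q_0}$.
\end{hypothesis}

\begin{hypothesis}\label{hC}
The operator $\cL$ is injective on $O^2_{q_0}\oplus\R s$.
\end{hypothesis}

By \eqref{mono} and induction, $\varsigma\in E^r_{q_\varsigma}$ for every $r$.
Hypothesis \ref{hC} forces $\varsigma\not\equiv0$, since otherwise $\cL s=0$.

For comparison, here are the four hypotheses of \cite{FH}.
They involve the formal adjoint $\cL^*g:=c^2g''+(1+2\varsigma)(2+A)g$.
\begin{itemize}
\item[(H1)] For some $q_1>0$, equation \eqref{mono} has a solution $\varsigma\in E^2_{q_1}$.
\item[(H2)] For some $q_\cH\in(0,\min\{1,q_1\})$, the map $\cH\colon E^2_{q_\cH}\to E^0_{q_\cH,0}$ is invertible.
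\item[(H3)] For some $q_\cL\in(0,\min\{q_\cH,q_1/2\})$, the map $\cL^*$ is invertible from $e^{-q_\cL x}W^{2,\infty}$ to $e^{-q_\cL x}L^\infty$.
\item[(H4)] The Jost solution has a phase shift $\vartheta$ with $\sin(\omega\vartheta)\ne0$.
That is, there is an odd $\gamma\in W^{2,\infty}$ with $\cL^*\gamma=0$ such that, for such a $\vartheta$, the function $\gamma(x)-\sin(\omega(x+\vartheta))$ and its derivative tend to $0$ as $x\to\infty$.
\end{itemize}

\begin{theorem}\label{verify}
Hypotheses \ref{hA}, \ref{hB}, and \ref{hC} hold in each of the following cases.
\begin{itemize}
\item[(i)] $1<|c|<c_\star$ for a suitable $c_\star>1$, and $\varsigma$ is the Friesecke-Pego wave.
\item[(ii)] $|c|>1$ and {\rm(H1)--(H4)} hold. Here one may take $q_0=q_\cH$ and $q_\varsigma=\min\{1,q_1\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{general}
If Hypotheses \ref{hA}, \ref{hB}, and \ref{hC} hold for some $|c|>1$, then the conclusion of Theorem \ref{main} holds for that $c$ and $\varsigma$, with any $q\in(q_0,q_\varsigma)$.
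\end{theorem}

Together, these theorems give Theorem \ref{main} and its extension under (H1)--(H4).
We prove a more precise form of Theorem \ref{general} as Theorem \ref{formal}.

\section{Periodic Solutions}\label{sec-per}

This section needs only $|c|>1$.
Let $\cD_\mu[\lambda]$ be $\cD_\mu$ with $S^{\pm1}$ replaced by $S^{\pm\lambda}$.
It has the same parity and mean-zero properties as $\cD_\mu$.
For $\lambda>0$, the profile $\rhob(x)=\vb(\lambda x)$ solves \eqref{tw} exactly when
\begin{equation}\label{scaled}
c^2\lambda^2\vb''+\cD_\mu[\lambda]\big(\vb+\cQ(\vb,\vb)\big)=0 .
\end{equation}

\begin{lemma}\label{shift}
The map $(\lambda,\mu)\mapsto\cD_\mu[\lambda]$ is $C^1$ in the norm of operators from $(H^2_q)^2$ to $(H^0_q)^2$, and also in the norm of operators from $(H^2_\per)^2$ to $(H^0_\per)^2$.
\end{lemma}

\begin{proof}
It suffices to treat $\lambda\mapsto S^\lambda$.
Shifts are bounded on $H^0_q$ and $H^0_\per$, locally uniformly in $\lambda$, and
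\begin{align*}
S^{\lambda+h}f-S^\lambda f-hS^\lambda f'&=\int_0^h(h-t)S^{\lambda+t}f''\,dt,\\
S^{\lambda+h}f'-S^\lambda f'&=\int_0^hS^{\lambda+t}f''\,dt .
\end{align*}
The first identity shows that the derivative is $S^\lambda\partial_x$, and the second shows that it is locally Lipschitz.
\end{proof}

\begin{proposition}\label{periodic}
On a neighborhood of $(a,\mu)=(0,0)$ there are $C^1$ maps $\phib(a,\mu)\in E^2_{\per,0}\times O^2_\per$ and $\lambda(a,\mu)>0$ such that $\phib(0,0)=(0,s)$, $\lambda(0,0)=1$, and
\begin{equation}\label{pereq}
c^2\lambda^2\phib''+\cD_\mu[\lambda]\big(\phib+a\cQ(\phib,\phib)\big)=0 .
\end{equation}
The function
\[
\varphib^{a,\mu}(x):=a\,\phib(a,\mu)\big(\lambda(a,\mu)x\big)
\]
is a smooth periodic solution of \eqref{tw}, and $\norm{\varphib^{a,\mu}}_{W^{r,\infty}}\le C_r|a|$ for every $r$.
\end{proposition}

\begin{proof}
Write $\phib=(0,s)+\psib$, where $\psib\in E^2_{\per,0}\times O^2_\per$ and $\psi_2$ is orthogonal to $s$.
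By Lemma \ref{shift}, the left side of \eqref{pereq} is a $C^1$ function of $(\psib,\lambda,a,\mu)$ with values in $E^0_{\per,0}\times O^0_\per$.
When $\psib=0$ and $a=\mu=0$, it equals $(0,\tB(\lambda\omega)s)$.
So it vanishes at $(0,1,0,0)$, and its derivative there with respect to $(\psib,\lambda)$ is
\[
(\psib,\xi)\mapsto\big(\cM\psi_1,\ \cB\psi_2-2\beta\omega\xi s\big).
\]

This map is diagonal in Fourier series.
For $n\ge1$, the operator $\cM$ multiplies $\cos(n\omega x)$ by
\[
2-2\cos(n\omega)-c^2n^2\omega^2\le-(c^2-1)n^2\omega^2 .
\]
For $n\ge2$, the operator $\cB$ multiplies $\sin(n\omega x)$ by $\tB(n\omega)$, which is nonzero and asymptotic to $-c^2n^2\omega^2$.
The variable $\xi$ supplies the remaining mode $s$.
The derivative is therefore an isomorphism, and the implicit function theorem gives $\phib$ and $\lambda$.

On a smaller neighborhood, \eqref{pereq} and induction bound $\phib$ uniformly in each $H^r_\per$.
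Multiplying \eqref{pereq} by $a$ shows that $a\phib$ solves \eqref{scaled}.
\end{proof}

\section{Analysis of the Operators $\cH$ and $\cL$}\label{sec-lin}

We first study the constant-coefficient parts $\cM$ and $\cB$.

\subsection{The operator $\cM$}

\begin{lemma}\label{Mlemma}
Assume Hypothesis \ref{hA}, with $\varsigma\not\equiv0$.
Then
\begin{equation}\label{mass}
\varsigma\ge0\qquad\text{and}\qquad(c^2-1)\norm{\varsigma}_{L^1}=\norm{\varsigma}_{L^2}^2 .
\end{equation}
Moreover, $\cM\colon E^2_q\to E^0_{q,0}$ is an isomorphism for $0<q<q_\varsigma$.
\end{lemma}

\begin{proof}
We use the familiar convolution form of \eqref{mono}; compare \cite{FP}.
Let $\Lambda(x):=\max\{1-|x|,0\}$, so that $\int\Lambda=1$ and $(A-2)f=(\Lambda*f)''$.
Integrating \eqref{mono} twice gives
\[
c^2\varsigma=\Lambda*(\varsigma+\varsigma^2).
\]
Hence $c^2\inf\varsigma\ge\inf\varsigma$, and so $\varsigma\ge0$.
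For $0\le q<q_\varsigma$, multiply the last display by $e^{qx}$ and integrate:
\[
(c^2-\ell_q)\int e^{qx}\varsigma\,dx=\ell_q\int e^{qx}\varsigma^2\,dx,
\qquad\ell_q:=\int e^{\pm qx}\Lambda\,dx .
\]
The case $q=0$ completes \eqref{mass}, and in general we learn that $\ell_q<c^2$.

Now let $q>0$ and factor $\cM=\partial_x^2(c^2-\Lambda*)$.
By Young's inequality, convolution with $\Lambda$ has norm at most $\ell_q$ on $E^2_q$.
So $c^2-\Lambda*$ is invertible there.
The map $\partial_x^2\colon E^2_q\to E^0_{q,0}$ is plainly injective.
If $g\in E^0_{q,0}$, then $\int g(y)\,dy=\int yg(y)\,dy=0$, so
\[
f(x):=\int_x^\infty(y-x)g(y)\,dy=\int_{-\infty}^x(x-y)g(y)\,dy
\]
is an even solution of $f''=g$.
Young's inequality, applied to these two formulas, gives $e^{\pm qx}f\in L^2$.
Thus $f\in E^2_q$.
\end{proof}

\subsection{The operator $\cB$}

\begin{lemma}\label{Blemma}
For $0<q<1$, the map $\cB\colon O^2_q\to O^0_q$ is injective, and its range is $\{g\in O^0_q:\int gs=0\}$.
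Moreover,
\begin{equation}\label{green}
\norm{f}_{L^\infty}\le\kappa\norm{\cB f}_{L^1}\qquad\text{for }f\in O^2_q,
\end{equation}
where $\kappa$ depends only on $c$ and is bounded for $1<|c|\le2$.
\end{lemma}

\begin{proof}
The Fourier transform gives injectivity, and $\int s\,\cB f=\int f\,\cB s=0$ for $f\in O^2_q$.

The simple zeros $\pm\omega$ are the only zeros of $\tB$ in the strip $|\im z|\le1$.
Indeed, $\tB(it)>0$ for real $t$, while for real $k\ne0$ and $0<|t|\le1$,
\[
-\frac{\im\tB(k+it)}{2kt}=c^2+\frac{\sin k}{k}\,\frac{\sinh t}{t}\ge1-\frac{\sinh1}{\pi}>0 .
\]
Also $\tB(z)=-c^2z^2+O(1)$ in the strip.
We may therefore define two fundamental solutions of $\cB$ by
\[
\Gamma_\pm(x):=\frac1{2\pi}\int_{\R\pm i}\frac{e^{izx}}{\tB(z)}\,dz .
\]
They are real, they satisfy $\Gamma_-(x)=\Gamma_+(-x)$, and $|\Gamma_\pm(x)|\le Ke^{\mp x}$.
The lines $\R\pm i$ are free of zeros for $|c|=1$ as well, so by compactness one constant $K$ serves for $1\le|c|\le2$.
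The residue theorem and \eqref{sbeta} give
\[
\Gamma_--\Gamma_+=s/\beta .
\]
Since $\beta>1$, it follows that $|\Gamma_\pm(x)|\le\kappa\min\{1,e^{\mp x}\}$ with $\kappa:=K+1$.
In particular, $e^{\pm qx}\Gamma_\pm\in L^1$.

Let $g\in O^0_q$ with $\int gs=0$.
Then $s*g=0$, so
\[
f:=\Gamma_+*g=\Gamma_-*g
\]
is an odd solution of $\cB f=g$.
Young's inequality, applied to these two formulas, gives $e^{\pm qx}f\in L^2$.
The equation then gives $f\in O^2_q$.
Finally, $\norm{f}_{L^\infty}\le\kappa\norm{g}_{L^1}$, which by injectivity is \eqref{green}.
\end{proof}

\subsection{Inversion of $\cH$ and $\cL$}

\begin{proposition}\label{iso}
Assume Hypotheses \ref{hA}, \ref{hB}, and \ref{hC}, and let $q_0\le q<q_\varsigma$.
Then
\[
\cH\colon E^2_q\to E^0_{q,0}\qquad\text{and}\qquad\cL\colon O^2_q\oplus\R s\to O^0_q
\]
are isomorphisms.
\end{proposition}

\begin{proof}
Between these spaces, $\cM$ is an isomorphism by Lemma \ref{Mlemma}.
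By Lemma \ref{Blemma}, $\cB$ has kernel $\R s$ and a closed range of codimension one.
So both have Fredholm index zero.
The differences $\cH-\cM$ and $\cL-\cB$ are compact, so $\cH$ and $\cL$ also have index zero.
They are injective by hypothesis, because $H^2_q\subseteq H^2_{q_0}$.
\end{proof}

\section{The Micropteron Problem}\label{sec-mic}

Throughout this section we assume Hypotheses \ref{hA}, \ref{hB}, and \ref{hC}.

\subsection{Beale's ansatz in the dilated variable}
Let $\phib=\phib(a,\mu)$ and $\lambda=\lambda(a,\mu)$ be as in Proposition \ref{periodic}.
We seek a solution of the form
\begin{equation}\label{ansatz}
\rhob(x)=(\wb+a\phib)(\lambda x)=\wb(\lambda x)+\varphib^{a,\mu}(x)
\end{equation}
with $\wb$ localized.
Put $\vb=\wb+a\phib$ in \eqref{scaled} and subtract $a$ times \eqref{pereq}.
We find that \eqref{ansatz} solves \eqref{tw} if and only if
\[
\cF(\wb,a,\mu):=c^2\lambda^2\wb''+\cD_\mu[\lambda]\big(\wb+\cQ(\wb,\wb)+2a\cQ(\wb,\phib)\big)=0 .
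\]

\begin{proposition}\label{ift}
Let $q_0\le q<q_\varsigma$.
There is a neighborhood $\cU_q$ of $(\sigb,0)$ in $E^2_q\times O^2_q\times\R$ such that, for all small $|\mu|$, the map $\cF(\cdot,\cdot,\mu)$ has exactly one zero $(\wb,a)$ in $\cU_q$.
This zero satisfies $\norm{\wb-\sigb}_{2,q}+|a|\le C|\mu|$.
\end{proposition}

\begin{proof}
By Proposition \ref{periodic}, the expression to which $\cD_\mu[\lambda]$ is applied is a $C^1$ function of $(\wb,a,\mu)$ with values in $E^2_q\times O^2_q$.
By Lemma \ref{shift}, $\cF$ is then $C^1$ with values in $E^0_{q,0}\times O^0_q$.
Equation \eqref{mono} says that $\cF(\sigb,0,0)=0$.

At $(\sigb,0,0)$, the derivative of $\cF$ in $\wb$ is $\operatorname{diag}(\cH,\cL)$.
The derivative in $a$ has two parts.
The explicit factor $a$ contributes
\[
2\cD_0\cQ\big(\sigb,(0,s)\big)=\big(0,2(2+A)(\varsigma s)\big)=(0,\cL s).
\]
The dependence of $\lambda$ on $a$ contributes $(h,0)$ for some $h\in E^0_{q,0}$, because the second component of $c^2\lambda^2\sigb''+\cD_0[\lambda](\sigb+\cQ(\sigb,\sigb))$ vanishes for every $\lambda$.
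So the derivative in $(\wb,a)$ is
\[
(f_1,f_2,b)\mapsto\big(\cH f_1+bh,\ \cL(f_2+bs)\big).
\]
This is an isomorphism by Proposition \ref{iso}: the second component determines $(f_2,b)$, and then the first determines $f_1$.
The implicit function theorem gives a locally unique zero.
It is $C^1$ in $\mu$, which yields the estimate.
\end{proof}

\subsection{Return to the original variable}
It remains to undo the dilation and to estimate higher derivatives.

\begin{theorem}\label{formal}
Let $q\in(q_0,q_\varsigma)$.
There are $\tau,\mu_\star>0$ such that, for $|\mu|\le\mu_\star$, there is exactly one $(\etab,a)\in E^1_q\times O^1_q\times\R$ with $\norm{\etab}_{1,q}+|a|\le\tau$ for which
\[
\rhob=\sigb+\etab+\varphib^{a,\mu}
\]
solves \eqref{tw}.
This solution is smooth, and for every $r\ge0$,
\begin{equation}\label{final}
\norm{\etab}_{r,q}+\norm{\varphib^{a,\mu}}_{W^{r,\infty}}+|a|\le C_r|\mu| .
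\end{equation}
\end{theorem}

\begin{proof}
\emph{Regularity.}
Suppose that $\rhob$ has the stated form and solves \eqref{tw} in distributions, with $\norm{\etab}_{1,q}\le1$.
Subtracting the equations for $\sigb$ and $\varphib^{a,\mu}$ leaves
\begin{multline*}
-c^2\etab''=(\cD_\mu-\cD_0)\big(\sigb+\cQ(\sigb,\sigb)\big)\\
+\cD_\mu\big(\etab+\cQ(\etab,\etab+2\sigb)+2\cQ(\sigb+\etab,\varphib^{a,\mu})\big).
\end{multline*}
So $\norm{\etab}_{r+2,q}\le C_r(|\mu|+|a|+\norm{\etab}_{r,q})(1+\norm{\etab}_{r,q})$ for $r\ge1$.
By induction,
\begin{equation}\label{boot}
\norm{\etab}_{r,q}\le C_r\big(|\mu|+|a|+\norm{\etab}_{1,q}\big)\qquad\text{for all }r .
\end{equation}

\emph{Dilation.}
Let $0<p<p'\le q_\varsigma$.
For $\lambda$ near $1$, dilation by $\lambda$ is uniformly bounded from $H^2_{p'}$ to $H^2_p$.
Since $\varsigma(\lambda x)-\varsigma(x)=\int_1^\lambda x\varsigma'(tx)\,dt$ and $\varsigma\in H^3_{q_\varsigma}$, we obtain
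\begin{equation}\label{dilate}
\norm{\fb(\lambda\cdot)-\sigb}_{2,p}\le C\big(\norm{\fb-\sigb}_{2,p'}+|\lambda-1|\big).
\end{equation}
The unknown $\etab$ is related to $\wb$ in \eqref{ansatz} by $\sigb+\etab=\wb(\lambda\cdot)$, where $\lambda=\lambda(a,\mu)$ satisfies $|\lambda-1|\le C(|a|+|\mu|)$.

\emph{Uniqueness.}
Let $(\etab,a)$ give a solution with $\norm{\etab}_{1,q}+|a|\le\tau\le1$, and set $\wb:=(\sigb+\etab)(\cdot/\lambda)$.
Then $\cF(\wb,a,\mu)=0$.
By \eqref{boot} and \eqref{dilate}, $\norm{\wb-\sigb}_{2,q_0}\le C(\tau+|\mu|)$.
If $\tau$ and $\mu_\star$ are small, then $(\wb,a)\in\cU_{q_0}$.
Proposition \ref{ift} thus determines $(\wb,a)$, and with it $\etab$.

\emph{Existence.}
Apply Proposition \ref{ift} with a weight in $(q,q_\varsigma)$, and set $\etab:=\wb(\lambda\cdot)-\sigb$.
By \eqref{dilate}, $\norm{\etab}_{1,q}+|a|\le C|\mu|$, which is at most $\tau$ once we decrease $\mu_\star$.
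Now \eqref{boot} and Proposition \ref{periodic} give \eqref{final}.
\end{proof}

Theorem \ref{general} follows from \eqref{final} and the Sobolev embedding.

\section{The Proof of Theorem \ref{verify}: Verification of the Hypotheses}\label{sec-ver}

\subsection{Hypotheses \ref{hA} and \ref{hB} for near-sonic speeds}
These are known facts about the monatomic lattice.

\begin{theorem}[Friesecke \& Pego; Hoffman \& Wright]\label{quoted}
There is $c_1>1$ such that the following hold for $1<|c|<c_1$.
\begin{itemize}
\item[(i)] {\rm\cite[Theorem 1.1]{FP}}
Equation \eqref{mono} has a nonzero solution $\varsigma=\varsigma_c$ that lies in $E^2_q$ for some $q=q(c)>0$.
With $\varepsilon:=\sqrt{24(|c|-1)}$, the functions $\varepsilon^{-2}\varsigma_c(\cdot/\varepsilon)$ converge in $H^1(\R)$ as $|c|\to1$.
\item[(ii)] {\rm\cite[Proposition 3.1]{HW}}
For this $\varsigma$, the map $\cH\colon E^2_q\to E^0_{q,0}$ is invertible for all sufficiently small $q>0$.
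\end{itemize}
\end{theorem}

In \cite{HW}, lengths are $2$ times ours and speeds are $\sqrt2$ times ours.
Theorem \ref{quoted} gives Hypotheses \ref{hA} and \ref{hB} for suitable $0<q_0<q_\varsigma\le1$.

\subsection{Hypothesis \ref{hC} for near-sonic speeds}
Part (i) of Theorem \ref{quoted} implies $\norm{\varsigma_c}_{L^2}^2=O(\varepsilon^3)$.
By \eqref{mass}, $\varsigma_c\ge0$ and $\norm{\varsigma_c}_{L^1}=O(\varepsilon)$.
Since the constant $\kappa$ in \eqref{green} stays bounded, there is $c_\star\in(1,c_1]$ such that
\begin{equation}\label{small}
8\kappa\norm{\varsigma_c}_{L^1}<1\qquad\text{for }1<|c|<c_\star .
\end{equation}

Fix such a $c$, and suppose that $\cL f=0$, where $f=f_0+bs$ with $f_0\in O^2_{q_0}$ and $b\in\R$.
Then
\[
\cB f_0=-2(2+A)(\varsigma f).
\]
Integrate this against $s$, using $\cB s=0$ and $(2+A)s=c^2\omega^2s$, and also apply \eqref{green}.
The results are
\[
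\int\varsigma fs\,dx=0\qquad\text{and}\qquad\norm{f_0}_{L^\infty}\le8\kappa\norm{\varsigma f}_{L^1}.
\]
As $\varsigma\ge0$, the Cauchy-Schwarz inequality now yields
\begin{equation}\label{key}
\int\varsigma f^2\,dx=\int\varsigma ff_0\,dx\le8\kappa\norm{\varsigma f}_{L^1}^2\le8\kappa\norm{\varsigma}_{L^1}\int\varsigma f^2\,dx .
\end{equation}
By \eqref{small}, $\varsigma f=0$.
Hence $f_0=0$, and then $b\varsigma s=0$.
Since $\varsigma$ is continuous and not identically zero, $b=0$.
This proves part (i) of Theorem \ref{verify}. \qed

\subsection{The hypotheses of Faver and Hupkes}
Assume (H1)--(H4), and put $q_0=q_\cH$ and $q_\varsigma=\min\{1,q_1\}$.
Hypotheses \ref{hA} and \ref{hB} are immediate.
For Hypothesis \ref{hC}, suppose again that $\cL f=0$, where $f=f_0+bs$ with $f_0\in O^2_{q_0}$.
With $g:=(1+2\varsigma)f$, this reads
\[
c^2f''+(2+A)g=0 .
\]

\emph{Step 1: {\rm(H4)} forces $b=0$.}
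Define
\[
W(x):=c^2(f\gamma'-f'\gamma)(x)+\int_{x-1}^x\big(g(y)\gamma(y+1)-g(y+1)\gamma(y)\big)\,dy .
\]
This Wronskian is a version of Hale's bilinear form \cite{HVL}; a related boundary term is computed in \cite{FH}.
It is constant, because
\[
W'=c^2(f\gamma''-f''\gamma)+gA\gamma-\gamma Ag=f\cL^*\gamma-\gamma\cL f=0 .
\]
The functions $f$, $g$, and $\gamma$ are odd.
So at $x=0$ the first term of $W$ vanishes, and the substitution $y\mapsto-1-y$ exchanges the two products in the integral.
Thus $W\equiv0$.

As $x\to\infty$, we may replace $f$ and $g$ by $bs$ and replace $\gamma$ by $\sin(\omega(\cdot+\vartheta))$.
The first term of $W$ then tends to $-bc^2\omega\sin(\omega\vartheta)$, and the integrand tends to $-b\sin(\omega)\sin(\omega\vartheta)$.
Therefore $b\beta\sin(\omega\vartheta)=0$, and so $b=0$.

\emph{Step 2: {\rm(H3)} forces $f=0$.}
Now $f=f_0$, so $|g(x)|\le Ce^{-q_0|x|}\le Ce^{-q_\cL x}$ on $\R$.
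The function
\[
\zeta(x):=-\frac1{c^2}\int_x^\infty(y-x)g(y)\,dy
\]
therefore lies in $e^{-q_\cL x}W^{2,\infty}$, and $c^2\zeta''=-g$.
It follows that $(2+A)\zeta-f$ has zero second derivative.
This function also vanishes at $+\infty$, so $f=(2+A)\zeta$.
Hence
\[
\cL^*\zeta=-g+(1+2\varsigma)f=0 .
\]
By (H3), $\zeta=0$, and so $f=0$.
This proves part (ii) of Theorem \ref{verify}. \qed

\begin{remark}
In \cite{FH}, the function $\gamma$ named in (H4) is first constructed from (H1) and (H3).
Its existence also follows quickly from Lemma \ref{Blemma}.
As a compact perturbation of $\cB$, the map $\cL^*\colon O^2_{q_0}\to O^0_{q_0}$ has index $-1$.
It sends both $s$ and $\tanh(x)\cos(\omega x)$ into $O^0_{q_0}$, and adjoining these two functions to its domain raises the index to $1$.
So $\cL^*$ annihilates a nonzero function
\[
\gamma=\gamma_0+b_1s+b_2\tanh(x)\cos(\omega x),\qquad\gamma_0\in O^2_{q_0}.
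\]
If $b_1=b_2=0$, the equation would place $\gamma$ in $e^{-q_\cL x}W^{2,\infty}$, contradicting (H3).
Normalizing $b_1^2+b_2^2=1$ gives the asymptotics in (H4) for some $\vartheta$.
\end{remark}

\end{document}
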